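\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem \ref{knots}}
\newtheorem*{thmB}{Theorem \ref{torsion}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}

\title{Unbounded torsion on few diagonals of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A link whose mod $2$ Khovanov homology lies on two adjacent diagonals has no torsion of order $4$. Shumakovitch conjectured that, more generally, $r$ diagonals exclude torsion of order $2^r$. We show that no bound of this kind exists: every finite abelian $2$-group embeds in the Khovanov homology of a hyperbolic knot whose homology, with any coefficients, lies on five adjacent diagonals. The torsion occurs in an initial range of homological gradings where only three diagonals are occupied, so the local theorem of Chandler, Lowrance, Sazdanovi\'c and Summers on thin regions is sharp. The proof relates the Khovanov homology of a link with long twist regions to the cohomology of line bundles on a compactification of the cycle space of a graph. All of our knots come from twisting the edges of an octahedron.
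\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification:} 57K18, 57K10, 14N20.

\section{Introduction}

Khovanov \cite{Kh} associates to a link $L$ a family of finitely generated abelian groups $H^{i,j}(L)$ whose graded Euler characteristic is the Jones polynomial. The polynomial depends only on the ranks of these groups, and it is a basic problem to say what controls their torsion. We write $\Z_N$ for $\Z/N\Z$, and $H(L;\Lambda)$ for Khovanov homology with coefficients in a commutative ring $\Lambda$.

The main known constraint comes from the shape of the support. A \emph{diagonal} is a set of bigradings on which $2i-j$ is constant, and two diagonals are \emph{adjacent} if the constants differ by two. Lee \cite{Lee} proved that the homology of a non-split alternating link lies on two adjacent diagonals. Shumakovitch \cite{Sh} proved that if $H(L;\Z_2)$ lies on two adjacent diagonals, then $H(L)$ has no element of order $4$. His argument compares the first differentials of the Turner and Bockstein spectral sequences, and it led him to the following \cite[Conjecture 3]{Sh}.

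\begin{conj}[Shumakovitch]\label{conj}
Let $L$ be a link.
\begin{enumerate}
\item If the Turner spectral sequence of $H(L;\Z_2)$ collapses at page $r$, then so does the Bockstein spectral sequence.
\item If $H(L;\Z_2)$ is supported on $r$ adjacent diagonals, then $H(L)$ has no element of order $2^k$ with $k\ge r$.
\end{enumerate}
\end{conj}

Chandler, Lowrance, Sazdanovi\'c and Summers \cite{CLSS} localized the two-diagonal theorem. Suppose that, for $i_1\le i\le i_2$ and all primes $p$, the groups $H^{i,*}(L;\Z_p)$ lie on two fixed adjacent diagonals. Under three further conditions in gradings $i_1-1$ and $i_1$, they show that all torsion in this range has order two. The further conditions hold automatically if $i_1$ is below the support of the homology. Their paper ends with closed $3$-braids that occupy three diagonals in some homological grading, and with the hope that a relation among the higher Turner and Bockstein differentials would give a stronger local theorem. Sch\"utz \cite{Sc} has since settled the case of $3$-braids by other means.

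We show that Conjecture \ref{conj} is false, and that the local theorem fails as soon as a third diagonal is allowed.

\begin{thmA}
There is a sequence of hyperbolic knots $K_n$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item For every $\Lambda$, the homology $H(K_n;\Lambda)$ is supported on five adjacent diagonals.
\item There is an integer $i_n$ such that, for every $\Lambda$, the groups $H^{i,*}(K_n;\Lambda)$ with $i\le i_n$ are supported on three adjacent diagonals.
\item The group $\bigoplus_{i\le i_n}H^{i,*}(K_n)$ contains a subgroup isomorphic to $(\Z_{2^n})^n$.
\end{enumerate}
\end{thmA}

In particular, every finite abelian $2$-group embeds in the Khovanov homology of a knot supported on five diagonals. The knots $K_n$ also have bounded hyperbolic volume and Turaev genus at most three.

Torsion of large order has been found before. Mukherjee, Przytycki, Silvero, Wang and Yang \cite{MPSWY} conjectured that the flat $2$-cable of $T(2,2k+1)$ has $\Z_{2^k}$ torsion, and this has been checked by computer for $k\le 23$ (see \cite{MS}). Following examples of Mukherjee \cite{Mu}, Mukherjee and Sch\"utz \cite{MS} used iterated connected sums to produce $\Z_{p^k}$ torsion for $p\in\{3,5,7\}$ and all $k$. None of these results restricts the number of diagonals.

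Our examples belong to the following families. Given a plane graph $G$ with edge set $E$ and a vector $t\in\Z^E$, replace each vertex by a disk and each edge $e$ by a band with $t_e$ half twists, and let $L(t)$ be the boundary of the resulting surface. For $a\in\Z^E$, let $\Gamma_\Lambda(a)$ be the group of polynomials on the cycle space $H_1(G;\Z)$, with coefficients in $\Lambda$, whose degree along the cycle space of each bridgeless subgraph $F$ is at most $\sum_{e\in F}a_e$ (Definition \ref{degree}). Write $\Gamma_\Lambda(a)_d$ for its homogeneous part of degree $d$, and $a\pm b$ for the result of adding $\pm b$ to every coordinate of $a$. Our main tool turns the failure of such polynomials to lift from $\Z_N$ to $\Z$ into torsion.

\begin{thmB}
Let $G$ be a connected plane graph without loops or bridges, and let $\e\in\{0,1\}^E$. There are integers $b\ge0$ and $j_0$ with the following property. If $a\in\Z^E$, $N\ge2$ and $\Gamma_\Z(a+b)_d=0$, then $\Gamma_{\Z_N}(a-b)_d$ embeds in the part of $H(L(2a+\e))$ of level $1$ and polynomial grading $j_0+4d$.
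\end{thmB}

The \emph{level} is an index for the diagonals, and it is normalized in Section \ref{line} together with the polynomial grading. To apply the theorem, we twist the three edges of a perfect matching of the octahedron negatively and the other nine edges positively, by nearly equal amounts. The cycles that alternate between the two kinds of edges then have small total twisting. They span the cycle space over $\Q$, which forces integer polynomials to have small degree. They do not span it over $\Z_2$, since they all have even length, and this produces polynomials of large degree over $\Z_{2^n}$.

Several ingredients come from earlier work. The four-term complex in Definition \ref{T} is a deformation of the periodic block of the categorified two-strand Jones--Wenzl projector \cite{CK,Ro,Ho}. The idea that the full twist on two strands should act as $\cO(1)$ on a projective line appears, for HOMFLY-PT homology, in the work of Gorsky, Negu\c{t} and Rasmussen \cite{GNR}. Closures of linear spaces in products of projective lines were studied by Ardila and Boocher \cite{AB}. For $a\ge0$ and in characteristic zero, the spaces $\Gamma_\Lambda(a)$ are the external zonotopal spaces of \cite{AP,HR}, and their description as sections of line bundles is known \cite{CL,CP}. We prove the version over $\Z$ and $\Z_N$ that we need. The use of alternating cycles was suggested by the special role of the prime $2$ in Lov\'asz's theorem on the matching lattice \cite{Lo}.

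The paper is organized as follows. Section \ref{construction} fixes conventions and recalls the complex of a twist region. Section \ref{tools} collects three tools: the spanning tree model, a description of twist regions by sheaves on a projective line, and a description of sections of line bundles as polynomials. In Section \ref{main} we prove Theorem \ref{torsion}, together with a criterion for the homology to lie on three diagonals in low gradings. In Section \ref{application} we apply both results to the octahedron, and we close with the cases that remain open.

\section{A construction of Khovanov homology}\label{construction}

We use Bar-Natan's category of dotted cobordisms over $\Z$, in which two dots on one component give zero \cite{BN1,BN2}. Each tangle diagram has a complex over this category, and the complex of a planar composite of tangles is the tensor product of their complexes. For a link diagram, one obtains the Khovanov complex by assigning to each circle the algebra $\cA=\Z[X]/(X^2)$, with $1$ in polynomial grading $1$ and $X$ in polynomial grading $-1$. Saddles act by multiplication and comultiplication, and a dot acts by $X$. Overall shifts of the bigrading $(i,j)$ play no role in our statements, so we work with unoriented diagrams and choose these shifts as convenient.

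Throughout, $G$ is a connected plane graph without loops or bridges, with vertex set $W$ and edge set $E$. We orient its edges arbitrarily and identify subsets of $E$ with subgraphs. The link $L(t)$ is as in the introduction.

The two sides of a band form a tangle with four endpoints. There are two crossingless tangles with these endpoints: the tangle $I$, in which the band is intact, and the tangle $C$, in which it is cut. We call a half twist \emph{positive} if its $0$-smoothing is $C$. Let $S$ denote the saddle between $I$ and $C$, in either direction. Let $X'$ and $X''$ be the dots on the arcs of $C$ at the tail and head of the edge, and put $D=X'-X''$. Then
\[
S^2=X'+X''\ \text{ on } C,\qquad SD=0,\qquad DS=0.
\]
The complex of a band with $t$ half twists is homotopy equivalent to
\begin{equation}\label{twist}
T_t=
\begin{cases}
\ C\longrightarrow\cdots\xrightarrow{\ D\ }C\xrightarrow{\ S^2\ }C\xrightarrow{\ D\ }C\xrightarrow{\ S\ }I & \text{if } t\ge0,\\[4pt]
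\ I\xrightarrow{\ S\ }C\xrightarrow{\ D\ }C\xrightarrow{\ S^2\ }C\xrightarrow{\ D\ }\cdots\longrightarrow C & \text{if } t\le0,
\end{cases}
\end{equation}
where there are $|t|$ copies of $C$ and the maps $D$ and $S^2$ alternate; see \cite[\S6.2]{Kh} and \cite[\S3]{Sc}. The relative gradings are determined by the requirement that the differential have bidegree $(1,0)$. Changing the signs of the arrows gives an isomorphic complex.

Given a complex $Z_e$ built from $I$ and $C$ for each edge $e$, let $\langle\bigotimes_e Z_e\rangle$ be the complex of abelian groups obtained by inserting $Z_e$ in the band $e$ and applying $\cA$. Thus $H(L(t))$ is the homology of $\langle\bigotimes_e T_{t_e}\rangle$.

\section{Computational tools}\label{tools}

\subsection{The spanning tree model}

Wehrli \cite[Theorem 2.2]{We} and Champanerkar and Kofman \cite{ChK} showed that the integral Khovanov complex of a connected diagram is homotopy equivalent to a complex of free abelian groups with two generators for each Kauffman state $s$ consisting of a single circle. Up to an overall shift, these generators lie on the diagonals $2i-j=r(s)\pm1$, where $r(s)$ is the number of $1$-smoothings in $s$.

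\begin{lem}\label{width}
Suppose that every $t_e$ is nonzero and that exactly $\nu$ of them are negative. Then there are $\nu+2$ adjacent diagonals that support $H(L(t);\Lambda)$ for every $\Lambda$.
\end{lem}

\begin{proof}
Subdivide each edge $e$ into $|t_e|$ edges, one for each crossing. A state is a single circle exactly when the crossings smoothed as $I$ form a spanning tree of the subdivided graph. All spanning trees have the same size. Hence $r(s)-2k(s)$ is constant, where $k(s)$ is the number of negative half twists smoothed as $C$. A spanning tree omits at most one edge from each band, so $0\le k(s)\le\nu$.
\end{proof}

\subsection{Twist regions and the projective line}\label{line}

Let $\PP^1=\operatorname{Proj}\Z[u,v]$. We give $u$ bidegree $(2,4)$ and $v$ bidegree $(0,0)$, and we call $\{v=0\}$ the point at infinity.

\begin{defn}\label{T}
For $\e\in\{0,1\}$, let $\cT^\e$ be the complex
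\[
I_0\otimes\cO(-1)\xrightarrow{\ S\ }C_0\otimes\cO(-1)\xrightarrow{\ u^{\e}D\ }C_1\otimes\cO(\e-1)\xrightarrow{\ u^{1-\e}S\ }I_1\otimes\cO,
\]
with one further component $v\cdot\mathrm{id}\colon I_0\otimes\cO(-1)\to I_1\otimes\cO$ in its differential. Here $I_0,I_1$ are copies of $I$ and $C_0,C_1$ are copies of $C$. The objects $I_0,C_0,C_1,I_1$ have bigradings $(-1,-1)$, $(0,0)$, $(1-2\e,2-4\e)$, $(0,-1)$.
\end{defn}

The differential has bidegree $(1,0)$, and it squares to zero because $SD=0$ and $DS=0$. Our first lemma says that this one complex contains all twist regions of a given parity.

\begin{lem}\label{onetwist}
Let $a\in\Z$. Replace each line bundle in $\cT^\e\otimes\cO(a)$ by its $H^0$ if $a\ge0$, and by its $H^1$ if $a<0$. The resulting complex is homotopy equivalent to $T_{2a+\e}$, up to a shift.
\end{lem}

\begin{proof}
Index monomials by the exponent $k$ of $u$. Then $H^0(\cO(m))$ has a basis indexed by $0\le k\le m$, and $H^1(\cO(m))$ has a basis indexed by $m<k<0$. Multiplication by $v$ preserves $k$ and multiplication by $u$ raises it by one, where monomials outside the range are zero.

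Use Gaussian elimination \cite{BN2} to cancel $I_0u^k\to I_1u^k$ whenever both terms are present. One copy of $I$ remains, namely $I_1u^a$ if $a\ge0$ and $I_0u^a$ if $a<0$. Each cancellation creates an arrow $-S^2\colon C_1u^{k+\e-1}\to C_0u^k$, provided its source is present. Together with the arrows $D\colon C_0u^k\to C_1u^{k+\e}$, these arrange the copies of $C$ in a single chain. If $a\ge0$, there are $2a+\e$ copies, and the last one, $C_1u^{a+\e-1}$, maps by $S$ to $I_1u^a$. If $a<0$, there are $-2a-\e$ copies, and the first one, $C_0u^a$, receives $S$ from $I_0u^a$. In both cases we obtain \eqref{twist}.
\end{proof}

Now fix $\e\in\{0,1\}^E$. Let $\PP=(\PP^1)^E$, with homogeneous coordinates $u_e,v_e$. Let $\Aff\subset\PP$ be the affine space where all $v_e$ are nonzero, with coordinates $x_e=u_e/v_e$. Put a copy of $\cT^{\e_e}$ on the factor $e$, and define
\[
\cF=\Big\langle\bigotimes_{e\in E}\cT^{\e_e}\Big\rangle .
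\]
The signs in this tensor product are determined by the parity of $i$, which $u_e$ and $v_e$ preserve. Each term of $\cF$ is a finite sum of line bundles on $\PP$. Define the \emph{level} of a generator in bigrading $(i,j)$ by
\[
\delta=i-\tfrac j2+1-\tfrac{|W|}2 .
\]
The quantity $i-j/2$ equals $-\frac12,0,0,\frac12$ on $I_0,C_0,C_1,I_1$, and exchanging $I$ and $C$ in one band changes the number of circles by one. Hence levels are integers. The variables $u_e$ and $v_e$ preserve the level, and the differential raises it by one.

We regard $\cF$ as a bounded complex of vector bundles with cohomological grading $\delta$. The polynomial grading $j$ is an extra grading, preserved by the differential, in which each $x_e$ has degree $4$. For $a\in\Z^E$, write $\cF(a)=\cF\otimes\cO(a)$, and let $\HH$ denote hypercohomology.

\begin{lem}\label{hyper}
For every $a\in\Z^E$ and every $\Lambda$, there is an isomorphism
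\[
H(L(2a+\e);\Lambda)\cong\bigoplus_\delta\HH^\delta(\PP,\cF(a)\otimes\Lambda).
\]
Up to overall shifts, it preserves the polynomial grading, and it identifies consecutive values of $\delta$ with adjacent diagonals.
\end{lem}

\begin{proof}
Every line bundle in $\cF(a)$ has degree $a_e$ or $a_e-1$ on the factor $e$. By the K\"unneth formula, its cohomology is free and is concentrated in degree $\#\{e:a_e<0\}$. The hypercohomology is therefore computed by taking this cohomology term by term. The result is the tensor product of the complexes in Lemma \ref{onetwist}.
\end{proof}

From now on, we use this isomorphism to normalize the level and the polynomial grading on $H(L(2a+\e);\Lambda)$. The homological grading is $\delta+j/2$, up to an overall shift.

\subsection{Polynomials on the cycle space}

Let $V=H_1(G;\Z)\subset\Z^E$. For a vertex $w$, let $\varphi_w$ be the sum of the $x_e$ over edges entering $w$, minus the sum over edges leaving $w$. The ring of polynomials on $V$ is
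\[
R=\Z[x_e:e\in E]/(\varphi_w:w\in W).
\]
It is the polynomial ring on the variables $x_e$ for $e$ outside any given spanning tree. For $F\subset E$, let $V_F=H_1(F;\Z)$, a direct summand of $V$, and write $a(F)=\sum_{e\in F}a_e$.

\begin{defn}\label{degree}
For $f\in R\otimes\Lambda$, let $\deg_Ff$ be the degree of the polynomial $f(\xi+\eta)$ in the variable $\eta\in V_F$. For $a\in\Z^E$, define
\[
\Gamma_\Lambda(a)=\{f\in R\otimes\Lambda:\ \deg_Ff\le a(F)\text{ for every bridgeless }F\subset E\}.
\]
\end{defn}

Suppose that $F$ is bridgeless. If $e\in F$, then $x_e$ restricts to a primitive linear form on $V_F$, so multiplication by $x_e$ raises $\deg_F$ by exactly one. If $e\notin F$, then multiplication by $x_e$ preserves $\deg_F$. Each $x_e$ is a nonzerodivisor in $R\otimes\Lambda$, so $\deg_F$ extends to localizations at the $x_e$. We write $x^\gamma=\prod_ex_e^{\gamma_e}$.

\begin{lem}\label{span}
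If all $a_e\ge0$, then $\Gamma_\Lambda(a)$ is spanned over $\Lambda$ by the monomials $x^\gamma$ with $0\le\gamma_e\le a_e$ for all $e$.
\end{lem}

\begin{proof}
These monomials clearly lie in $\Gamma_\Lambda(a)$. We prove the converse for all finite graphs, by induction on the number of edges and then on $\sum a_e$. Bridges can be deleted without changing $V$ or $\Gamma_\Lambda(a)$, so assume that there are none. Let $f\in\Gamma_\Lambda(a)$. If $a=0$, then taking $F=E$ shows that $f$ is constant.

Otherwise, choose $e$ with $a_e>0$. The restriction of $f$ to $V_{E\setminus e}=\{x_e=0\}$ satisfies the hypothesis for the graph with $e$ deleted. By induction, it agrees with a combination $f_0$ of allowed monomials not involving $x_e$. Since $x_e$ is primitive, $f-f_0=x_ef_1$ for some polynomial $f_1$. As $f-f_0\in\Gamma_\Lambda(a)$, the polynomial $f_1$ satisfies the hypothesis with $a_e$ lowered by one. Apply induction to $f_1$.
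\end{proof}

Let $Y\subset\PP$ be the scheme-theoretic closure of $\operatorname{Spec}R\subset\Aff$. By definition, $\cO_Y$ embeds in the pushforward of its restriction to $\Aff$. In particular, it is flat over $\Z$ and has no sections supported outside $\Aff$. We trivialize $\cO(a)$ on $\Aff$ by $\prod_ev_e^{a_e}$. The next lemma allows the $a_e$ to have either sign.

\begin{lem}\label{sections}
If $\Lambda$ is $\Z$ or $\Z_N$, then restriction to $\Aff$ gives $H^0(\cO_Y(a)\otimes\Lambda)\cong\Gamma_\Lambda(a)$ for every $a\in\Z^E$.
\end{lem}

\begin{proof}
For $J\subset J'\subset E$, let $U$ be the affine open set where $u_e\ne0$ for $e\in J'$ and $v_e\ne0$ for $e\notin J$. The sets with $J=J'$ cover $\PP$, and their intersections have the stated form. Let $A_\Lambda$ be the $\Lambda$-span, in $(R\otimes\Lambda)[x_e^{-1}:e\in J']$, of the monomials $x^\gamma$ with $\gamma_e\le a_e$ for $e\in J$ and $\gamma_e\ge0$ for $e\notin J'$. Then $A_\Z$ is the group of sections of $\cO_Y(a)$ over $U$. We claim that
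\begin{equation}\label{local}
A_\Lambda=\{f\in(R\otimes\Lambda)[x_e^{-1}:e\in J']:\ \deg_Ff\le a(F)\text{ for every bridgeless }F\subset J\}.
\end{equation}
One inclusion is clear. For the other, take a nonzero $f$ in the right side. Choose $k$ so large that $g=f\prod_{e\in J'}x_e^k$ is a polynomial and all $a_e+k\ge0$. Put $a'_e=a_e+k$ for $e\in J$, and let $a'_e$ be the total degree of $g$ for $e\notin J$. Then $g\in\Gamma_\Lambda(a')$, and Lemma \ref{span} shows that $f\in A_\Lambda$.

By \eqref{local}, if $Nf\in A_\Z$ for some $f\in R[x_e^{-1}:e\in J']$, then $f\in A_\Z$. Hence $A_\Z\otimes\Z_N=A_{\Z_N}$. A global section of $\cO_Y(a)\otimes\Lambda$ is therefore a polynomial that satisfies \eqref{local} for every $J=J'$, that is, an element of $\Gamma_\Lambda(a)$.
\end{proof}

\section{The main result}\label{main}

In this section $G$ and $\e$ are fixed, and all constants depend only on them. We first compare $\cF$ with $\cO_Y$, which leads to Theorem \ref{torsion}. We then examine $\cF$ at infinity, which leads to Theorem \ref{three}.

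Our first lemma computes $\cF$ on the affine part of $\PP$.

\begin{lem}\label{affine}
As a complex of graded $\Z[x_e:e\in E]$-modules, $\cF|_\Aff$ is quasi-isomorphic to a complex $Q\to Q$ in levels $0$ and $1$, where $Q$ is a free $R$-module of finite rank. This complex has nonzero homology in both levels. It has a copy of $R$, placed in level $0$, as a graded direct summand.
\end{lem}

\begin{proof}
On the affine line, $v$ is invertible, and we cancel $I_0\to I_1$ in $\cT^\e$. What remains is
\begin{equation}\label{cut}
\big(C\otimes B,\ X'\gamma'+X''\gamma''\big),\qquad B=\Z[x]c_0\oplus\Z[x]c_1,
\end{equation}
where
\[
\gamma'c_0=x^\e c_1,\qquad\gamma''c_0=-x^\e c_1,\qquad\gamma'c_1=\gamma''c_1=-x^{1-\e}c_0 .
\]
The odd operators $\gamma'$ and $\gamma''$ raise $j$ by two, and they satisfy
\[
(\gamma')^2=-x,\qquad(\gamma'')^2=x,\qquad\gamma'\gamma''=-\gamma''\gamma'.
\]
Moreover, $B$ is free of rank one, on the generator $c_\e$, over each of $\Z[\gamma']$ and $\Z[\gamma'']$.

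Let $B_e$ be the copy of $B$ for the edge $e$, and let $\mathbf B=\bigotimes_eB_e$. When every band is cut, there is one circle for each vertex. Thus $\cF|_\Aff$ is homotopy equivalent to
\[
\Big(\cA^{\otimes W}\otimes\mathbf B,\ \sum_{w\in W}X_w\partial_w\Big),\qquad\partial_w=\sum_{e\ni w}\gamma_{e,w},
\]
where $\gamma_{e,w}$ is $\gamma'_e$ if $w$ is the tail of $e$ and $\gamma''_e$ if $w$ is its head. Distinct operators $\gamma_{e,w}$ anticommute. It follows that distinct operators $\partial_w$ anticommute, and that $\partial_w^2=\varphi_w$.

Choose a spanning tree $\tau$ with root $w_0$. For $w\ne w_0$, let $e(w)$ be the edge of $\tau$ that leads from $w$ toward the root. Put
\[
\mathbf B'=\bigotimes_{e\in\tau}\Z c_{\e_e}\otimes\bigotimes_{e\notin\tau}B_e .
\]
Applying the ordered monomials in the operators $\gamma_{e(w),w}$ to a $\Z$-basis of $\mathbf B'$ gives a $\Z$-basis of $\mathbf B$. Give $\mathbf B$ an auxiliary grading in which $\gamma'_e$ and $\gamma''_e$ have degree $0$ for $e\notin\tau$, and have degree $|W|-\operatorname{depth}(w)$ for $e=e(w)$. Then $\gamma_{e(w),w}$ is the unique term of highest degree in $\partial_w$. Hence the ordered monomials in the $\partial_w$, for $w\ne w_0$, also carry a basis of $\mathbf B'$ to a basis of $\mathbf B$.

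In other words, $\mathbf B$ is free over the skew polynomial ring generated by these $\partial_w$. The complex with differential $\sum_{w\ne w_0}X_w\partial_w$ is the corresponding Koszul complex. Its homology is concentrated in the terms divisible by $\prod_{w\ne w_0}X_w$, and it is given there by
\[
Q=\mathbf B\Big/\sum_{w\ne w_0}\partial_w\mathbf B\ \cong\ \mathbf B'.
\]
Each $\varphi_w=\partial_w^2$ with $w\ne w_0$ acts as zero on $Q$. So does $\varphi_{w_0}$, since $\sum_w\varphi_w=0$. Thus $Q$ is an $R$-module. It is free of finite rank, because $\mathbf B'$ is so over $\Z[x_e:e\notin\tau]=R$. Restoring the vertex $w_0$, we find that $\cF|_\Aff$ is quasi-isomorphic to
\[
Q\xrightarrow{\ \partial_{w_0}\ }Q,
\]
in levels $0$ and $1$. As an endomorphism of $Q$, the map $\partial_{w_0}$ has square zero, so it is neither injective nor surjective.

It remains to find the summand. The lowest graded piece of $Q$ has rank one; let $m_0$ generate it. The piece in the next grading, two higher, is spanned over $\Z$ by elements of an $R$-basis, because each $x_e$ has degree $4$. If $\partial_{w_0}m_0=0$, put $m=m_0$. Otherwise, write $\partial_{w_0}m_0=km$ with $k\in\Z$ and $m$ primitive. Then $\partial_{w_0}m=0$, since $Q$ is torsion-free. In either case $m$ is a cycle in level $0$ that belongs to a homogeneous $R$-basis of $Q$. Therefore $Rm$ is a direct summand of the complex.
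\end{proof}

Our next lemma extends this summand over $\PP$, at the cost of a bounded twist. The point is that the twist does not depend on $a$.

\begin{lem}\label{factor}
There are integers $b\ge0$ and $j_0$ such that, for every $a\in\Z^E$, the map on $H^1$ induced by the inclusion $\cO_Y(a-b)\subset\cO_Y(a+b)$ factors as
\[
H^1(\cO_Y(a-b))\longrightarrow\HH^1(\PP,\cF(a))\longrightarrow H^1(\cO_Y(a+b)).
\]
The first map raises the polynomial grading by $j_0$, and the second lowers it by $j_0$.
\end{lem}

\begin{proof}
Write $\cO(b)$ for $\cO(b,\dots,b)$. For bounded complexes $\mathcal G,\mathcal G'$ of coherent sheaves on $\PP$, morphisms in the derived categories satisfy
\[
\Hom(\mathcal G|_\Aff,\mathcal G'|_\Aff)=\varinjlim_b\Hom(\mathcal G,\mathcal G'(b)),
\]
where the transition maps are multiplication by $\prod_ev_e$. Indeed, the derived pushforward of $\mathcal G'|_\Aff$ is $\varinjlim\mathcal G'(b)$. Since $\PP$ is regular, $\mathcal G$ is perfect, so $\Hom(\mathcal G,-)$ commutes with this limit. The identification respects polynomial gradings.

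Apply this to the inclusion and the projection of the summand in Lemma \ref{affine}, and let $j_0$ be the polynomial grading of its generator. For $b$ large we obtain homogeneous morphisms
\[
\cO_Y(-b)\longrightarrow\cF\longrightarrow\cO_Y(b)
\]
whose composite is the identity on $\Aff$. The composite is a morphism between sheaves in the same degree, so it is an ordinary map of sheaves. As $\cO_Y(b)$ has no sections supported outside $\Aff$, it is the inclusion. Now tensor with $\cO(a)$ and take $\HH^1$.
\end{proof}

Combining this with Lemma \ref{sections} gives our criterion for torsion.

\begin{thm}\label{torsion}
Let $G$ be a connected plane graph without loops or bridges, and let $\e\in\{0,1\}^E$. There are integers $b\ge0$ and $j_0$ with the following property. If $a\in\Z^E$, $N\ge2$ and $\Gamma_\Z(a+b)_d=0$, then $\Gamma_{\Z_N}(a-b)_d$ embeds in the part of $H(L(2a+\e))$ of level $1$ and polynomial grading $j_0+4d$.
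\end{thm}

\begin{proof}
Take $b$ and $j_0$ from Lemma \ref{factor}. Since $\cO_Y$ is flat over $\Z$, multiplication by $N$ and Lemma \ref{sections} give graded exact sequences
\[
\Gamma_\Z(a\pm b)\longrightarrow\Gamma_{\Z_N}(a\pm b)\xrightarrow{\ \beta_\pm\ }H^1(\cO_Y(a\pm b)).
\]
By hypothesis, $\beta_+$ is injective on polynomials of degree $d$. By naturality, the composite
\[
\Gamma_{\Z_N}(a-b)_d\xrightarrow{\ \beta_-\ }H^1(\cO_Y(a-b))\longrightarrow\HH^1(\PP,\cF(a))\longrightarrow H^1(\cO_Y(a+b))
\]
is the restriction of $\beta_+$ to the subgroup $\Gamma_{\Z_N}(a-b)_d\subset\Gamma_{\Z_N}(a+b)_d$. Hence the map to $\HH^1(\PP,\cF(a))$ is injective. Lemma \ref{hyper} identifies this group with level $1$ of $H(L(2a+\e))$.
\end{proof}

We turn to the number of diagonals occupied in low gradings. The next lemma locates the two diagonals of the alternating links in our family.

\begin{lem}\label{positive}
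If all $a_e$ are sufficiently large, then $\HH^*(\PP,\cF(a)\otimes\Lambda)$ is supported in levels $0$ and $1$ for every $\Lambda$.
\end{lem}

\begin{proof}
The homology of $\cF|_\Aff$ is the direct limit of the groups $\HH^*(\PP,\cF(a))$ as all $a_e\to\infty$. By Lemma \ref{affine}, the limit is nonzero in levels $0$ and $1$. The same is then true for all sufficiently large $a$. These must be the two diagonals given by Lemma \ref{width} with $\nu=0$.
\end{proof}

The cohomology of $\cO(k)$ on $\PP^1$ is computed by the two-term complex
\[
\Z[x]\longrightarrow\Z[x^{\pm1}]/x^k\Z[x^{-1}],
\]
which sends a section on the affine line to its principal part at infinity. This description is compatible with multiplication by $u$ and $v$. Let $Z_e$ and $P_e$ be the complexes obtained from $\cT^{\e_e}\otimes\cO(a_e)$ by replacing each line bundle with the first and the second term, respectively. Then $\HH^*(\PP,\cF(a))$ is the homology of the total complex of a cube, whose vertices are the complexes of free abelian groups
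\[
N_F=\Big\langle\bigotimes_{e\in F}P_e\otimes\bigotimes_{e\notin F}Z_e\Big\rangle,\qquad F\subset E,
\]
with the levels of $N_F$ raised by $|F|$. Our last lemma lists their properties. By a cycle we mean a simple cycle.

\begin{lem}\label{cube}
There is a constant $c$ such that the following hold for every $a$ and every $\Lambda$.
\begin{enumerate}[(N1)]
\item The complex $N_F$ vanishes in polynomial gradings less than $4a(F)-c$.
\item If $F$ has a bridge, then $N_F\otimes\Lambda$ is acyclic.
\item If $F$ is empty or is a cycle, then the homology of $N_F\otimes\Lambda$ is supported in levels $0$, $1$ and $2$.
\end{enumerate}
\end{lem}

\begin{proof}
A generator of $N_F$ is one of the finitely many generators of $\cF$, multiplied by a monomial $x^\gamma$ with $\gamma_e\ge a_e$ for $e\in F$ and $\gamma_e\ge0$ for $e\notin F$. This proves (N1). It also shows that $N_F$ has finite rank in each polynomial grading, so the filtrations below are finite in each such grading.

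For (N2), let $e$ be a bridge of $F$. By \eqref{cut}, we may replace each $Z_{e'}$ with $e'\notin F$ by a complex that involves only $C$. Filter by the total homological grading of the edges other than $e$. In each graded piece, those edges are in fixed states, and the intact ones lie in $F\setminus e$. The two ends of the band $e$ therefore lie on different circles. Next filter $P_e$ by the order of the pole at infinity, which $u_e$ preserves and $v_e$ lowers. The graded pieces are copies of
\[
I\xrightarrow{\ S\ }C\xrightarrow{\ D\ }C\xrightarrow{\ S\ }I.
\]
After closing up, each becomes the tensor product of a free abelian group with
\[
0\longrightarrow\cA\xrightarrow{\ \Delta\ }\cA\otimes\cA\xrightarrow{\ X'-X''\ }\cA\otimes\cA\xrightarrow{\ \mu\ }\cA\longrightarrow0,
\]
where $\Delta$ and $\mu$ are comultiplication and multiplication. The kernel of $X'-X''$ is spanned by $X'+X''$ and $X'X''$, and so equals the image of $\Delta$. Its image is spanned by $X'-X''$ and $X'X''$, and so equals the kernel of $\mu$. The sequence is thus split exact, which proves (N2).

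For (N3), note that $N_\emptyset=\cF|_\Aff$. By Lemma \ref{affine}, the homology of $N_\emptyset\otimes\Lambda$ lies in levels $0$ and $1$. Now let $F$ be a cycle. Multiplication by powers of the $x_e$ shows that $N_F$ does not depend on $a$, apart from a shift that preserves levels. We may therefore assume that $a_e$ is large for every $e\in F$.

Let $N_{\subset F}$ be the total complex of the face of the cube indexed by the subsets of $F$. Its homology with coefficients in $\Lambda$ is the direct limit of $\HH^*(\PP,\cF(a)\otimes\Lambda)$ as $a_e\to\infty$ for all $e\notin F$. By Lemma \ref{positive}, this lies in levels $0$ and $1$. Every nonempty proper subset of $F$ has a bridge, so (N2) gives an exact triangle
\[
N_F\longrightarrow N_{\subset F}\longrightarrow N_\emptyset .
\]
The long exact sequence with coefficients in $\Lambda$ now proves (N3).
\end{proof}

\begin{thm}\label{three}
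There is a constant $c$ with the following property. Suppose that $a(F)\ge h$ for every nonempty bridgeless $F\subset E$ that is not a cycle. Then, for every $\Lambda$, the part of $H(L(2a+\e);\Lambda)$ in polynomial gradings less than $4h-c$ is supported in levels $0$, $1$ and $2$.
\end{thm}

\begin{proof}
By (N1) and (N2), the only vertices of the cube that have homology in these polynomial gradings are those where $F$ is empty or is a cycle. Apply (N3) and Lemma \ref{hyper}.
\end{proof}

\section{An application to the octahedron}\label{application}

From now on, $G$ is the octahedron. Its vertices are the elements of $\Z_6$, and two distinct vertices are adjacent unless they differ by $3$. It has twelve edges, so $V$ has rank seven. Let
\[
M=\{01,\ 23,\ 45\},
\]
a perfect matching. A cycle is \emph{$M$-alternating} if its edges lie alternately inside and outside $M$. For integers $p\ge q\ge0$, let $a_{p,q}\in\Z^E$ take the value $-q$ on $M$ and the value $p$ on the other nine edges.

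\subsection{Alternating cycles}

Our first lemma shows that the $M$-alternating cycles are the only subgraphs of small weight.

\begin{lem}\label{weights}
Let $F\subset E$ be nonempty and bridgeless. If $F$ is an $M$-alternating cycle, then $a_{p,q}(F)=\frac12|F|(p-q)$. Otherwise $a_{p,q}(F)\ge p$.
\end{lem}

\begin{proof}
The first statement is immediate. Every vertex of $F$ meets at least two edges of $F$, at most one of which is in $M$. Summing over vertices gives $|F\setminus M|\ge|F\cap M|$. Equality holds only if each vertex of $F$ meets exactly one edge of each kind. In that case $F$ is a disjoint union of $M$-alternating cycles, and there is only one of them because each has at least four vertices. In every other case,
\[
a_{p,q}(F)\ge p\,(|F\cap M|+1)-q\,|F\cap M|\ge p.\qedhere
\]
\end{proof}

The next lemma contains the difference between characteristic zero and characteristic two. Put $\ell=\sum_{e\in E}x_e\in R$. The value of $\ell$ on an oriented cycle has the same parity as the length of the cycle.

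\begin{lem}\label{gap}
Let $p\ge q\ge0$.
\begin{enumerate}
\item If $d>18(p-q)$, then $\Gamma_\Z(a_{p,q})_d=0$.
\item If $0\le d\le p$ and $1\le k\le2(p-q)+1$, then $\ell^d$ is an element of order $2^k$ in $\Gamma_{\Z_{2^k}}(a_{p,q})_d$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the following seven oriented $M$-alternating cycles, each given by its cyclic sequence of vertices:
\[
\begin{array}{lll}
\alpha_0=(0,1,3,2), & \alpha_2=(2,3,5,4), & \alpha_4=(4,5,1,0),\\[2pt]
\eta_0=(0,1,2,3,5,4), & \eta_2=(2,3,4,5,1,0), & \eta_4=(4,5,0,1,3,2),\\[2pt]
\zeta=(0,1,2,3,4,5). &&
\end{array}
\]
Adding $2$ to every vertex fixes $\zeta$ and cyclically permutes each of the first two rows. Suppose that
\[
\sum_ir_i\alpha_i+\sum_is_i\eta_i+z\zeta=0
\]
with rational coefficients. The edge $12$ occurs only in $\eta_0$ and $\zeta$, in the same direction. Hence $s_0=-z$, and by symmetry every $s_i=-z$. The edge $13$ occurs only in $\alpha_0$ and $\eta_4$, in the same direction. Hence $r_0=z$, and by symmetry every $r_i=z$. The edge $02$ occurs only in $\alpha_0$ and $\eta_2$, in opposite directions. Hence $r_0=s_2$, that is, $2z=0$. All coefficients vanish, so the seven cycles form a basis of $V\otimes\Q$.

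By Lemma \ref{weights}, an element of $\Gamma_\Z(a_{p,q})$ has degree at most $2(p-q)$ along each of the three squares, and at most $3(p-q)$ along each of the four hexagons. Writing it in the coordinates of this basis, we see that its total degree is at most $18(p-q)$. This proves (1).

For (2), let $F$ be an $M$-alternating cycle, and let $\eta$ generate $V_F$. The length of $F$ is even, so $\ell(\eta)=2m$ for some integer $m$. Then
\[
\ell(\xi+s\eta)^d=(\ell(\xi)+2ms)^d
\]
has degree at most $k-1$ in $s$ modulo $2^k$. Since $|F|\ge4$, we get $\deg_F\ell^d\le k-1\le2(p-q)\le a_{p,q}(F)$. For every other nonempty bridgeless $F$, Lemma \ref{weights} gives $\deg_F\ell^d\le d\le p\le a_{p,q}(F)$. Finally, $\ell^d$ takes an odd value on a triangle, so it has order $2^k$.
\end{proof}

\subsection{The knots $K_n$}

Let $\tau$ be the spanning tree with edges $01,12,23,34,45$. Put $\e_e=0$ for $e\in\tau$ and $\e_e=1$ for $e\notin\tau$. For $n\ge1$, define
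\[
K_n=L(2a_{20n,19n}+\e).
\]
Thus the bands $01$, $23$ and $45$ have $-38n$ half twists, the bands $12$ and $34$ have $40n$ half twists, and the other seven bands have $40n+1$ half twists.

Full twists do not affect the number of components, so $K_n$ has as many components as $L(\e)$. In $L(\e)$, the vertex disks and the bands of $\tau$ form a single disk. The other seven bands are attached along non-interlaced pairs of arcs, each with one half twist. So $L(\e)$ is an unknot, and $K_n$ is a knot.

\begin{thm}\label{knots}
The knots $K_n$ are hyperbolic, and the following hold for all sufficiently large $n$.
\begin{enumerate}
\item For every $\Lambda$, the homology $H(K_n;\Lambda)$ is supported on five adjacent diagonals.
\item There is an integer $i_n$ such that, for every $\Lambda$, the groups $H^{i,*}(K_n;\Lambda)$ with $i\le i_n$ are supported on three adjacent diagonals.
\item The group $\bigoplus_{i\le i_n}H^{i,*}(K_n)$ contains a subgroup isomorphic to $(\Z_{2^n})^n$.
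\end{enumerate}
\end{thm}

\begin{proof}
The octahedron is simple and $3$-connected, so our diagram of $K_n$ is prime and twist-reduced. A link with a prime, twist-reduced diagram that has at least two twist regions, each with at least six crossings, is hyperbolic \cite[Theorem 1.4]{FP}. Hence $K_n$ is hyperbolic. Exactly three bands are negatively twisted, so (1) follows from Lemma \ref{width}.

Write $a=a_{20n,19n}$. By Lemma \ref{weights}, Theorem \ref{three} applies with $h=20n$. The homology in polynomial gradings $j<80n-c$ therefore lies in levels $0$, $1$ and $2$. Let $i_n$ be the largest homological grading in which $\delta+j/2\le39n$. The levels occurring in Lemma \ref{hyper} are bounded independently of $n$. So, for large $n$, the inequality $\delta+j/2\le39n$ implies $j<80n-c$. This proves (2).

Take $b$ and $j_0$ from Theorem \ref{torsion}, and assume that $n\ge37b$. We have
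\[
a+b=a_{20n+b,\,19n-b},\qquad a-b=a_{20n-b,\,19n+b}.
\]
Let $d$ be one of the $n$ integers with
\[
18n+36b<d\le19n+36b .
\]
Since $d>18(n+2b)$, Lemma \ref{gap}(1) gives $\Gamma_\Z(a+b)_d=0$. Since $d\le20n-b$ and $n\le2(n-2b)+1$, Lemma \ref{gap}(2) gives an element of order $2^n$ in $\Gamma_{\Z_{2^n}}(a-b)_d$. By Theorem \ref{torsion}, $H(K_n)$ has an element of order $2^n$ in level $1$ and polynomial grading $j_0+4d$.

These $n$ elements lie in different polynomial gradings, so they generate a copy of $(\Z_{2^n})^n$. Each of them has
\[
\delta+j/2\le38n+72b+1+j_0/2,
\]
which is at most $39n$ for large $n$. This proves (3).
\end{proof}

\begin{cor}\label{false}
Every finite abelian $2$-group embeds in the Khovanov homology of a knot whose homology, with any coefficients, is supported on five adjacent diagonals. Both parts of Conjecture \ref{conj} are false, and they remain false if the conclusion is weakened by replacing $r$ with any function of $r$.
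\end{cor}

\begin{proof}
A given finite abelian $2$-group embeds in $(\Z_{2^n})^n$ for all large $n$. This proves the first statement and disproves part (2) of the conjecture. The differential on page $r$ of the Turner spectral sequence has bidegree $(1,2r)$, so it moves across $r-1$ diagonals. For $K_n$ it vanishes when $r\ge6$, and the sequence collapses at page $6$. On the other hand, the Bockstein spectral sequence collapses at page $r$ only if there is no element of order $2^r$ \cite[\S3]{Sh}. For large $n$, it therefore does not collapse at page $n$.
\end{proof}

Other measures of complexity are also bounded on the knots $K_n$. Each has a diagram with twelve twist regions, so its volume is at most $110$ times that of a regular ideal tetrahedron, by the bound of Agol and Thurston in the appendix to \cite{La}. Lengthening a twist region does not change the genus of the Turaev surface of a diagram. With one crossing in each band, there are $12$ crossings, and the all-$0$ and all-$1$ states have $3$ and $5$ circles. Hence $K_n$ has Turaev genus at most $\frac12(2+12-3-5)=3$.

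\subsection{Fewer diagonals and odd torsion}

Theorem \ref{knots} determines where local bounds on $2$-power torsion stop. In an initial range of homological gradings, two diagonals force all torsion to have order two \cite{CLSS}, while three diagonals allow every finite abelian $2$-group as a subgroup. A local theorem for three diagonals must therefore use more information than the shape of the support.

Globally there remains a gap. Our argument uses three negatively twisted bands, for which Lemma \ref{width} gives five diagonals. We do not know whether the torsion is bounded for links whose entire homology lies on three or four diagonals. We have also not computed the constant $b$, so we do not identify the smallest $n$ for which $K_n$ is a counterexample.

Finally, Theorem \ref{torsion} holds for every $N$, but Lemma \ref{gap} depends on the parity of alternating cycles and gives only powers of $2$. To obtain $p$-torsion of unbounded order on a bounded number of diagonals for an odd prime $p$, it would suffice to find a plane graph for which Lemma \ref{gap} has an analogue with $p$ in place of $2$. We do not know whether such a graph exists.

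\end{document}
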